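\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\title{A short construction of the moduli spaces of branchvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\wt}{\widetilde}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\defn}[1]{{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
A \defn{branchvariety} of a projective scheme $Y$ is a geometrically reduced
scheme finite over $Y$. By a theorem of Alexeev and Knutson, those with given
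Hilbert polynomial and degree sequence form an Artin stack with finite
stabilizer, whose coarse moduli space is a proper algebraic space.

We give a short proof over any Noetherian base, the same in all
characteristics. To find a limit we enlarge the ground field to a
\emph{spherically complete} one, and pick an orthonormal basis in each degree
of the coordinate ring. No study of ramification is needed. To get boundedness
we cut by the generic hyperplane instead of a general one.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Take the pair of points $\{u^2+tu+t=0\}\subset\bA^1_u$ over an algebraically
closed field, and let them collide as $t\to0$. In characteristic other than
$2$, setting $t=s^2$ and normalizing separates them. In characteristic $2$ the
normalization is given by $u=s(1+u')$, and its equation is $(u')^2+su'+s=0$.
We are back where we started. Repeating the step produces the series
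$$\alpha=t^{1/2}+t^{3/4}+t^{7/8}+\cdots$$
(cf.\ \cite{Abh}), which does not converge $t$-adically. But $\alpha$ does
belong to the larger field of series with well-ordered support. Over that
field the coordinate $z=(u-\alpha)/t$ turns the family into $\{z^2+z=0\}$,
and the limit is reduced.

For two points one could of course just adjoin a root. The merit of the large
field is that it is chosen without looking at the family, and that it works
in every dimension. We use it here to reprove the main theorem of \cite{AK}.

Throughout, $C$ is a Noetherian scheme and $Y\subset\bP^n_C$ is a closed
subscheme.

\begin{definition}
A \defn{family of branchvarieties} of $Y$ over a $C$-scheme $S$ is a finite
morphism $f:X\to Y_S$ such that $\pi:X\to S$ is flat and finitely presented,
with geometrically reduced fibers. We write $L=f^*\cO(1)$. Each fiber $X_s$
has a \defn{Hilbert polynomial} $h(d)=\chi(X_s,L^d)$ and a \defn{degree
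sequence} $b=(b_i)$, where $b_i$ is the sum of the $L$-degrees of its
irreducible components of dimension $i$.

The families whose fibers have given $h$ and $b$, with their isomorphisms over
$Y_S$, form a stack $\cB=\mathit{Branch}^b_{h,Y}$, by descent for affine
morphisms.
\end{definition}

For locally Noetherian $S$ this is the definition of \cite{AK}. The flatness
of $Y$ over $C$, assumed there, will play no role.

\begin{theorem}[{\cite[Thm.~0.4]{AK}}]\label{thm:main}
$\cB$ is an Artin stack, proper over $C$, with finite diagonal and hence
finite stabilizer. It admits a coarse moduli space, and this is an algebraic
space proper over $C$.
\end{theorem}

As in \cite{AK}, we bound the objects, construct limits, and take the quotient
of a piece of a Hilbert scheme. Each of the three steps is done differently.

\begin{enumerate}
\item In Section~\ref{sec:bounded} we prove boundedness. The argument of
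\cite{AK} combines Kleiman's theorem on $b$-sheaves \cite{Kle} with Bertini's
theorem, and needs a separate treatment of inseparable maps. We cut by the
generic hyperplane and do not pass to the algebraic closure. The section is
then always reduced, and one induction gives the bound.

\item In Sections~\ref{sec:dvr} and~\ref{sec:limits} we treat limits; their
existence is the main point. In \cite{AK} one normalizes a model over a DVR,
excludes embedded points by a depth argument, and removes multiplicities by a
base change. For the family above, the base change prescribed in
\cite[Thm.~2.5]{AK} is $t=s^2$, so that argument does not cover wild
ramification.\footnote{All numbering and comments refer to the arXiv version
dated July 31, 2006.} The standard remedies are Epp's theorem \cite{Epp} and
the reduced fiber theorem \cite{BLR}. We need neither of them, nor the depth
argument. The valuative criterion allows an \emph{arbitrary} field extension,
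and after a large enough one the difficulty is removed by linear algebra.

\item In Section~\ref{sec:construction} we embed $X$ in a vector bundle over
$Y$ instead of in $\bP^D\times Y$. The parameter space is then open in a
Hilbert scheme, so Artin's theorem on the Picard functor is not needed. Nor do
we study automorphism groups: the diagonal is finite because it is affine and
proper.
\end{enumerate}

From the general theory of moduli we use the Hilbert scheme and the Keel--Mori
theorem, as does \cite{AK}. The other inputs are textbook facts, recalled
where they occur. One of them is used several times
\cite[IV, 12.2.4(v)]{EGA}:
\begin{itemize}
\item[$(*)$] for a proper, flat, finitely presented morphism, the points of
the base with geometrically reduced fiber form an open set.
\end{itemize}

\begin{remark}
The closest precedent for Section~\ref{sec:limits} that we know is the
appendix of Ducros, Hrushovski, Loeser and Ye \cite{DHLY}. They prove that
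Gauss valuations are defectless by passing to a maximally complete field, and
use model theory to return to the original one. Here no return is necessary.
Lemma~\ref{lem:basis} is classical \cite[\S2.4]{BGR}, \cite[Lemma~2.6]{Hru},
and Lemma~\ref{lem:norm} is a graded analogue of facts about reductions of
affinoid algebras \cite[\S6.3]{BGR}. The relation between norms, integral
closure and reduced fibers is developed in \cite{BE}, with \cite{BLR} as an
input.

The induction in Theorem~\ref{thm:bounded} is that of Mumford
\cite[Lect.~14]{Mum} and Kleiman, and generic hyperplane sections are an old
device. Lemmas~\ref{lem:separated} and~\ref{lem:degrees} are due to Alexeev
and Knutson; for the first we keep their argument.
\end{remark}

\begin{remark}
Lieblich \cite{Lie} and Starr \cite{Sta} obtain algebraicity, for more general
targets, from Artin's criteria. For limits and boundedness \cite{Lie} relies
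on \cite{AK}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Boundedness}\label{sec:bounded}

In this section $k$ is any field, and $f:X\to\bP^n_k$ is a finite morphism
with $X$ reduced, \emph{but not necessarily geometrically reduced}. Let $e(X)$
be the sum of the degrees of all irreducible components of $X$. For a
branchvariety, $e(X)=\sum b_i$.

Put $k'=k(u_0,\dots,u_n)$ with the $u_i$ indeterminates, and
$\ell=\sum u_ix_i$. The \defn{generic section} of $X$ is the $k'$-scheme
$X'=\{\ell=0\}\subset X_{k'}$. For instance, if $f$ is the Frobenius of
$\bP^1$ then $X'$ is the spectrum of an inseparable extension of $k'$.

\begin{lemma}\label{lem:section}
\begin{enumerate}
\item Multiplication by $\ell$ gives exact sequences on $X_{k'}$
\begin{equation}\label{eq:section}
0\to L^{d-1}\to L^d\to L^d|_{X'}\to0 .
\end{equation}
\item $X'$ is reduced, and $e(X')\le e(X)$.
\item $h^0(X,L^d)\le e(X)\binom{d+n}{n}$ for $d\ge0$.
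\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the chart $\{x_j\ne0\}=\Spec B$, the element $\ell/x_j$ is monic in
$u_j$. So it is a nonzerodivisor in $B[u_0,\dots,u_n]$, and in its
localization $B\otimes_kk'$.

(2) The scheme $\{\ell=0\}\subset X\times\bA^{n+1}$ is a vector bundle over
$X$, and $X'$ is its fiber over the generic point of $\bA^{n+1}$. Hence $X'$
is reduced. For the same reason, if $Z$ is an irreducible component of $X$
then $Z'$ is integral or empty. By \eqref{eq:section}, $Z'$ is empty if
$\dim Z=0$, and otherwise has dimension $\dim Z-1$ and degree $\deg Z$. The
$Z'$ cover $X'$, so $e(X')\le e(X)$.

(3) As $X$ is reduced, a section is determined by its restrictions to the
components. So it is enough to show that
$h^0(Z,L^d)\le\deg Z\cdot\binom{d+i}{i}$ for $Z$ integral of dimension $i$.
For $i=0$ this is an equality. For $i>0$ we have $H^0(Z,L^{-1})=0$, since the
powers of a nonzero section would embed every $H^0(Z,L^d)$ into
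$H^0(Z,\cO_Z)$. By \eqref{eq:section} and induction on $i$,
\[
h^0(Z,L^d)\le\sum_{j=0}^dh^0(Z',L^j)
\le\deg Z\sum_{j=0}^d\binom{j+i-1}{i-1}=\deg Z\cdot\binom{d+i}{i}.\qedhere
\]
\end{proof}

A coherent sheaf $F$ on $\bP^n_k$ is \defn{$m$-regular} when $H^i(F(m-i))$
vanishes for every $i>0$. Castelnuovo's lemma \cite[Lect.~14]{Mum} says that
then, for all $d\ge m$, the sheaf $F$ is $d$-regular, $F(d)$ is globally
generated, and $H^0(F(d))\otimes H^0(\cO(1))\to H^0(F(d+1))$ is onto.

\begin{theorem}\label{thm:bounded}
Given $n$, $h$ and $e$, there is an $m\ge0$, independent of $k$, such that
$f_*\cO_X$ is $m$-regular whenever $X$ is reduced, has Hilbert polynomial $h$,
and satisfies $e(X)\le e$.
\end{theorem}

\begin{proof}
We induct on $\deg h$, starting from $h=0$ and $X=\emptyset$. The generic
section has Hilbert polynomial $h(d)-h(d-1)$. By Lemma~\ref{lem:section}(2)
and induction, $f_*\cO_{X'}$ is $m'$-regular for some $m'\ge0$ depending only
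on $n,h,e$. Cohomology commutes with field extension, so we may compute it on
$X_{k'}$.

For $i\ge2$ and $d\ge m'-i$, the sequence \eqref{eq:section} shows that
$H^i(L^d)$ injects into $H^i(L^{d+1})$. By Serre vanishing all these groups
are zero.

Let $c_d=h^1(L^d)$. For $d\ge m'$ there is an exact sequence
$$H^0(L^d)\xrightarrow{\ \rho_d\ }H^0(L^d|_{X'})\to H^1(L^{d-1})\to
H^1(L^d)\to0 .$$
Thus $c_d\le c_{d-1}$, with equality exactly when $\rho_d$ is onto. In that
case all later $\rho$ are onto too, by Castelnuovo's lemma for $X'$, so
$c_{d-1}=c_d=c_{d+1}=\dots=0$. Therefore $c_{m'},c_{m'+1},\dots$ decreases
strictly until it reaches $0$. By Lemma~\ref{lem:section}(3) its first term is
$$c_{m'}=h^0(L^{m'})-h(m')\ \le\ c:=e\binom{m'+n}{n}+|h(m')| .$$
So we can take $m=m'+c+1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{One-parameter families}\label{sec:dvr}

We record two consequences of having a reduced central fiber. Here $A$ is a
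DVR with uniformizer $t$, and the subscripts $\eta$ and $0$ denote the generic
and central fibers.

\begin{lemma}[Limits are unique]\label{lem:separated}
Given two families of branchvarieties over $A$, every isomorphism of their
generic fibers over $Y_\eta$ extends uniquely to an isomorphism over $Y_A$.
\end{lemma}

\begin{proof}
Let $X\to Y_A$ be a family, $\Spec Q\subset Y_A$ an affine open set, and
$\Spec B$ its preimage. It suffices to show that $B$ is the integral closure
of $Q$ in $B[1/t]$, for this recovers $X$ from $X_\eta$. By flatness and
finiteness $B$ is contained in that closure. An element of $B[1/t]$ outside
$B$ has the form $g/t^j$ with $j\ge1$ and $g\in B\setminus tB$. If it
satisfied a monic equation of degree $q$ over $Q$, clearing denominators would
give $g^q\in tB$. This is impossible, as $B/tB$ is reduced.
\end{proof}

\begin{lemma}\label{lem:degrees}
In a family of branchvarieties over any scheme $S$, the degree sequence is a
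locally constant function on $S$.
\end{lemma}

\begin{proof}
We may take $Y=\bP^n$. The degree sequence is unchanged by field extension.
Locally on $S$ the family is pulled back from a family over a Noetherian
scheme, by \cite[IV, \S8 and 11.2.6]{EGA} and $(*)$. On a Noetherian scheme, a
function invariant under specialization is locally constant. So we may assume
$S=\Spec A$.

Let $W$ be an irreducible component of $X$, with its reduced structure. It
dominates $S$ because $X$ is flat, and so it is flat itself. Hence $W_0$ and
$W_\eta$ have the same dimension and degree, and $W_0$ is equidimensional by
semicontinuity of fiber dimension.

Let $z$ be a generic point of $W_0$, let $B=\cO_{X,z}$, and let $\fp\subset B$
be the minimal prime defining $W$. Then $\fp$ annihilates some $g\ne0$.
Dividing by a power of the nonzerodivisor $t$, we may assume $g\notin tB$. The
class of $g$ in $B/tB$ is killed by $\fp+tB$, hence by a power of the maximal
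ideal. A reduced local ring with such a nonzero element is a field. So $B/tB$
is a field, $B$ is a DVR, and $\fp=0$.

In other words, $z$ is a generic point of $X_0$, no other component of $X$
passes through it, and $W_0$ is reduced there. Thus the components of the
various $W_0$ are the components of $X_0$, each occurring once and with
multiplicity one. Summing $\deg W_\eta=\deg W_0$ over the $W$ with
$\dim W_\eta=i$ gives $b_i(X_\eta)=b_i(X_0)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of limits}\label{sec:limits}

Now $K$ is a field with a valuation $|\cdot|$ of any rank, written
multiplicatively. Its valuation ring is $A=\{|a|\le1\}$, with maximal ideal
$\fm$ and residue field $k$. If $K$ is algebraically closed then so is $k$,
and the group $|K^\times|$ is divisible.

\begin{definition}
$K$ is \defn{spherically complete} if every chain of closed balls
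$\{a:|a-a_0|\le\gamma\}$, totally ordered by inclusion, has a common point.

A \defn{norm} on a $K$-vector space $W$ is a function $\|\cdot\|$, \emph{with
values in $|K|$} and vanishing only at $0$, such that $\|aw\|=|a|\,\|w\|$ and
$\|w+w'\|\le\max(\|w\|,\|w'\|)$. A basis $(e_i)$ is \defn{orthonormal} if
$\|\sum a_ie_i\|=\max|a_i|$ for all $a_i\in K$.
\end{definition}

\begin{theorem}[Krull \cite{Kru}, Kaplansky \cite{Kap}]\label{thm:krull}
Every valued field has a valued extension which is algebraically closed and
spherically complete.
\end{theorem}

Any maximal immediate extension of an algebraic closure will do; see also
\cite[Lemma~2.4]{Hru}. Spherical completeness enters our proof only through
the next lemma.

\begin{lemma}\label{lem:basis}
Over a spherically complete field, every finite-dimensional normed space $W$
has an orthonormal basis.
\end{lemma}

\begin{proof}
Write $W=U\oplus Kw$. By induction $U$ has an orthonormal basis. So its closed
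balls are products of closed balls of $K$, and every chain of them has a
common point. For $u\in U$, the set
$$\{u'\in U:\ \|w-u'\|\le\|w-u\|\}$$
is the closed ball of $U$ with center $u$ and radius $\|w-u\|$. These sets
form a chain, and a common point $u_0$ is a point of $U$ closest to $w$.
Rescale $w-u_0$ to a vector $e$ of norm $1$. For all $u\in U$ we have
$\|e+u\|\ge1$, and therefore $\|e+u\|=\max(1,\|u\|)$. So $e$ completes the
basis.
\end{proof}

In the example of the Introduction, $\alpha$ is a constant closest to the
function $u$, and $1,z$ is the resulting basis.

Write $x=(x_0,\dots,x_n)$. Let $R=\bigoplus_{d\ge0}R_d$ be a reduced graded
$K[x]$-algebra, finite as a module, and let $\wt R$ be the integral closure of
$A[x]$ in $R$. It is a graded subring \cite[Thm.~2.3.2]{HS}. To describe it we
use two standard facts about a finite field extension $F/F_0$, separable or
not.
\begin{enumerate}
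\item[(a)] A valuation of $F_0$, with ring $O$, has finitely many extensions
to $F$. Each has finite ramification index and residue degree, and the
intersection of their rings is the integral closure of $O$ in $F$
\cite[VI, \S\S1, 8]{Bou}.
\item[(b)] If $F_0=k(y_1,\dots,y_s)$, the integral closure of the polynomial
ring $k[y_1,\dots,y_s]$ in $F$ is a finite module \cite[Cor.~13.13]{Eis}.
\end{enumerate}

\begin{lemma}\label{lem:norm}
Let $K$ be algebraically closed. Then
\begin{enumerate}
\item $\wt R=\{r\in R:\|r\|\le1\}$ for some norm on $R$, and
\item $\wt R/\fm\wt R$ is reduced, and finite over $k[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that (1) implies $\fm\wt R=\{r:\|r\|<1\}$, since norms take values in
$|K|$.

Suppose first that $R$ is a domain, of dimension $s$, and let $T$ be the image
of $A[x]$ in $R$. Each $T_d$ is finitely generated and torsion-free over $A$,
hence free. So $T\otimes k$ and $T\otimes K$ have the same Hilbert function,
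and both have dimension $s$. As $k$ is infinite, there are linear forms
$y=(y_1,\dots,y_s)$ in $A[x]$ such that $(T/(y))\otimes k$ vanishes in large
degrees. By Nakayama's lemma so does $T/(y)$, and thus $T$ is finite over
$A[y]$. It follows that $\wt R$ is the integral closure of $A[y]$ in $R$, and
that $R$ is finite over $K[y]$. Since $\dim R=s$, the $y_i$ are algebraically
independent in $R$.

Give $K(y)$ the Gauss valuation, for which the value of a polynomial is the
largest value of a coefficient. Its residue field is $k(y)$, and its ring $O$
satisfies $O\cap K[y]=A[y]$. Let $|\cdot|_1,\dots,|\cdot|_q$ be its extensions
to the fraction field of $R$. By (a), their residue fields $k_j$ are finite
over $k(y)$, and their values lie in $|K|$ because $|K^\times|$ is divisible.
Put
$$\|r\|=\max_j|r|_j .$$
Again by (a), $\|r\|\le1$ means that $r$ is integral over $O$. This certainly
holds for $r\in\wt R$. Conversely, if it holds for $r\in R$, then $r$ is
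integral over both of the normal domains $O$ and $K[y]$. So its minimal
polynomial over $K(y)$ has coefficients in $O\cap K[y]=A[y]$, and
$r\in\wt R$. This proves (1).

The residue maps now embed $\wt R/\fm\wt R$ in $\prod k_j$, so it is reduced.
Its image is integral over $k[y]$, hence is a finite $k[y]$-module by (b).
This proves (2).

In general, $R$ embeds in the product of the graded domains $R/\fp$, over its
minimal primes $\fp$. An element of $R$ is integral over $A[x]$ as soon as all
its images are: multiply the monic equations. So the maximum of the norms on
the $R/\fp$ satisfies (1). Then $\wt R/\fm\wt R$ embeds in the product of the
corresponding rings for the $R/\fp$, and (2) follows since $k[x]$ is
Noetherian.
\end{proof}

\begin{theorem}[Limits exist]\label{thm:limits}
Let $A$ be a valuation ring over $C$, with fraction field $K$. After an
extension of valued fields, every object of $\cB(K)$ extends to an object of
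$\cB(A)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:krull} we may assume that $K$ is algebraically closed and
spherically complete. Our object $X_K$ is still reduced, so the ring
$R=\bigoplus_{d\ge0}H^0(X_K,L^d)$ is reduced and finite over $K[x]$. By
Lemmas~\ref{lem:norm}(1) and~\ref{lem:basis}, $\wt R_d$ is the $A$-span of an
orthonormal basis of $R_d$. Hence
$$\wt R_d\text{ is a finite free $A$-module},\qquad \wt R_d\otimes_AK=R_d .$$

Next we check that $\wt R$ is a finitely presented $A[x]$-module. Let $M$ be a
graded $A[x]$-module with every $M_d$ finite over $A$. If $M\otimes k$ is
finitely generated over $k[x]$, then lifts of homogeneous generators generate
$M$, by Nakayama's lemma in each degree. This applies to $\wt R$ by
Lemma~\ref{lem:norm}(2), and gives a graded exact sequence
$$0\to M\to P\to\wt R\to0$$
with $P$ finite free over $A[x]$. In each degree the sequence splits over $A$.
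So every $M_d$ is finite over $A$, and $M\otimes k$ is a submodule of the
Noetherian module $P\otimes k$. Thus $M$ is finitely generated as well.

Therefore $X=\Proj\wt R$ is finite over $\bP^n_A$, and flat and finitely
presented over $A$, with generic fiber $X_K$. It maps to $Y_A$, because the
equations of $Y_A$ vanish in $R$ and hence in the subring $\wt R$. Its closed
fiber is reduced by Lemma~\ref{lem:norm}(2), and $k=\bar k$. Since $A$ is
local, $(*)$ shows that all fibers are geometrically reduced. They have
Hilbert polynomial $h$ because the $\wt R_d$ are free, and degree sequence $b$
by Lemma~\ref{lem:degrees}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the moduli space}\label{sec:construction}

We may assume that $\cB$ is nonempty. Take $m$ from Theorem~\ref{thm:bounded}
with $e=\sum b_i$, and put $N=h(m)$. For a family in $\cB(S)$, the sheaf $L^m$
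has no higher cohomology on the fibers. So $\pi_*L^m$ is locally free of rank
$N$ and commutes with base change. Call a basis of it a \defn{frame} of the
family.

\begin{lemma}\label{lem:frames}
Framed families are represented by a separated scheme $V$ of finite type over
$C$.
\end{lemma}

\begin{proof}
Let $E=\Spec_Y\Sym\big(\cO_Y(-m)^{\oplus N}\big)$ be the total space of
$\cO_Y(m)^{\oplus N}$. To lift $f:X\to Y_S$ to $E_S$ is to give $N$ sections
of $L^m$. If they form a frame, then $\cO_{Y_S}(-m)^{\oplus N}\to f_*\cO_X$ is
onto on each fiber by $m$-regularity, hence onto. So the lift is a closed
embedding. Conversely, a closed subscheme of $E_S$ which is proper over $S$ is
proper and affine over $Y_S$, hence finite over it.

Since $E\to Y$ is affine, $\cO(1)$ pulls back to a $C$-ample sheaf on $E$. The
proper, flat, finitely presented families of closed subschemes of $E$ with
Hilbert polynomial $h$ are therefore represented by a Hilbert scheme, which is
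separated and of finite type over $C$ \cite[\S2]{AlKl}. By the previous
paragraph, the framed families are singled out in it by three successive
conditions:
\begin{enumerate}
\item the fibers are geometrically reduced;
\item their degree sequence is $b$;
\item the $N$ tautological sections are a basis of $\pi_*L^m$.
\end{enumerate}
The first is open by $(*)$, the second by Lemma~\ref{lem:degrees}, and the
third is the invertibility of a determinant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The frames of a family form a $\GL_N$-torsor over its base. Hence
$\cB=[V/\GL_N]$, an Artin stack of finite type over $C$.

The pullback of its diagonal to the smooth cover $V\times_CV$ is
$$j:\GL_N\times V\to V\times_CV,\qquad(g,v)\mapsto(gv,v),$$
which parametrizes isomorphisms between the two underlying families. The
composite of $j$ with the second projection is affine, and that projection is
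separated, so $j$ is affine. It is proper by Lemma~\ref{lem:separated} and the
valuative criterion for DVRs \cite[II, 7.3.8]{EGA}. So $j$ is finite. Thus the
diagonal of $\cB$ is finite, and so is the stabilizer, which is a base change
of it.

Theorem~\ref{thm:limits} is the valuative criterion for $\cB\to C$ to be
universally closed \cite[Thm.~7.3]{LM}. We recall why the size of the field
extension does not matter. Let $S$ be a $C$-scheme and $Z$ a closed subset of
$\cB_S$. By quasi-compactness, its image in $S$ is closed if it is stable
under specialization. Represent a point of $Z$ by an object over a field $K$.
Any specialization of its image in $S$ is the center of a valuation of $K$.
Extending the valued field changes neither the point nor the center, and the
closed fiber of the extended family is a point of $Z$ over that center. Hence
$\cB$ is proper over $C$.

Finally, by \cite[Cor.~1.3]{KM}, an Artin stack of finite type over a
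Noetherian scheme, with finite diagonal, has a coarse moduli space, which is a
separated algebraic space of finite type. Since $\cB$ surjects onto it, this
space is universally closed over $C$, and so it is proper.
\end{proof}

\begin{remark}
It follows after the fact that a finite extension of $K$ suffices in
Theorem~\ref{thm:limits}. Indeed, $\cB$ receives a finite surjection from a
scheme \cite[Thm.~2.7]{EHKV}, which is then proper over $C$. A $K$-point of
$\cB$ lifts to this scheme over a finite extension, and has a limit there. The
method gives no bound on the degree of the extension; in characteristic $0$
there is one in \cite[Thm.~2.5]{AK}.
\end{remark}

\end{document}
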